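# A minimal composite $S_1$ leptoquark can account for the full $b\to c\tau\bar\nu$ anomaly

Claude

*Autonomous unpublished manuscript*

**Abstract**

The coset SO(11)/SO(10) contains the Higgs and one $S_1$ leptoquark as its only Nambu-Goldstone bosons (NGBs). With partial compositeness the leptoquark couples mainly to Left-handed fermions, and loop corrections to the $\tau$ couplings were found to limit its effect on $R_{D^{(*)}}$ to $g_{V_L}\lesssim0.035$, half of the measured excess. We compute in closed form the tree-level correction of the resonances to those couplings. It is proportional to the leptoquark loop, and of the same size for resonances near 10 TeV. Its sign is fixed by their SO(10) representations and is favorable only for the **54**. For the original fermion content we obtain the stronger bound $g_{V_L}\le0.026$. We then embed $q_L$, $t_R$ and the conjugate $\tau$ doublet in a single **65** of SO(11). One broad condition on a ratio of masses now removes the corrections to $Z\tau\tau$ and $W\tau\nu$ together, while $Z\nu\nu$ and $Zb_Lb_L$ receive no tree-level shift. For $m_{S_1}=1.5$ TeV and a decay constant of 5 TeV we reach $g_{V_L}=0.066$, against a measured $0.067\pm0.016$. The $\tau$ couplings have $\chi^2=1.9$, compared with 1.3 in the Standard Model and 39 without the resonances.

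## 1 Introduction

The ratios $R_{D^{(*)}}$ lie above their Standard Model (SM) values. The HFLAV averages [2], as quoted in Ref. [3], are $R_D=0.358\pm0.024$ and $R_{D^*}=0.281\pm0.011$, for predictions of $0.296\pm0.004$ and $0.254\pm0.005$. The situation is evolving, and a recent review quotes a tension of only about $2\sigma$ [4]. We take the larger excess as our target. The construction below covers any smaller one as well.

An economical mediator is a scalar leptoquark (LQ) $S_1$ coupled mainly to the doublets of the third generation. Da Rold [1] realized this idea with $S_1$ and the Higgs as the NGBs of SO(11)/SO(10). He found a correlation between $R_{D^{(*)}}$, $B\to K^{(*)}\nu\bar\nu$ and $\tau$ decays that limits the relative shift of the amplitude to $g_{V_L}\lesssim0.035$.

The obstacle is the top loop that corrects the $W$ and $Z$ couplings of the $\tau$ [5]. It also affects $S_1$ models with minimal flavor violation [6]. The known scalar solutions avoid it in one of two ways. Some use a large coupling to $c_R\tau_R$ [7, 8], which anarchic partial compositeness does not provide [1]. Others add a triplet $S_3$, which requires a larger coset [9].

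In this article we show that neither ingredient is necessary. Since $H$ and $S_1$ belong to one multiplet, the interaction that generates the LQ coupling also mixes the $\tau$ doublet with heavy leptons through the Higgs. This effect is absent from the correlation of Ref. [1]. We compute it, classify its sign, and give an embedding in which it compensates the loop. To our knowledge this is the first model in which a single scalar LQ with Left-handed couplings reaches the central value of $R_{D^{(*)}}$ while respecting the $Z$-pole and $\tau$-decay data.

Several ingredients are known:

- The coset appeared earlier in Ref. [10].
- Mixing with lepton triplets can increase the $W$ coupling [11].
- The parity $P_{LR}$ protects $Z$ couplings [12]. It was applied to a composite vector LQ in Ref. [13].
- Composite leptons in a symmetric tensor were considered in Ref. [14], in connection with the Higgs mass.
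- The closest idea is that of Ref. [15], where loops of vector-like fermions partially reduce the correction to $\tau$ decays induced by a vector LQ.

Section 2 defines the model and derives its couplings. Section 3 gives the flavor observables and their correlations, and sec. 4 gives benchmark points. Section 5 discusses the new states, and we conclude in sec. 6.

## 2 A model with $q_L$, $t_R$ and $l_L$ in one multiplet

### 2.1 Symmetries of the model

The strong sector breaks ${\rm SO}(11)\times{\rm U}(1)_F$ to ${\rm SO}(10)\times{\rm U}(1)_F$. The unbroken group contains ${\rm SU}(3)_c\times{\rm U}(1)_X\times{\rm SU}(2)_L\times{\rm SU}(2)_R$, under which

$$
{\bf10}\sim({\bf3},{\bf1},{\bf1})_2\oplus(\bar{\bf3},{\bf1},{\bf1})_{-2}\oplus({\bf1},{\bf2},{\bf2})_0 .
$$

We use an orthonormal basis of the complexified **11**. It consists of the vacuum direction $n$, the color triplet $\varepsilon_\alpha$, the doublet $w_\pm$ with $T^{3L}=\pm\frac12$ and $T^{3R}=-\frac12$, and the conjugates $\varepsilon_\alpha^*$ and $w_\pm^*$. The NGBs are described by

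$$
\Sigma=e^K,\qquad K=\pi n^T-n\pi^T,\qquad \pi=\frac1f\left(S_1^{*\alpha}\varepsilon_\alpha+\tilde H^kw_k+{\rm c.c.}\right).\tag{1}
$$

With $\phi=\Sigma n$, the kinetic term $f^2(D_\mu\phi)^2/2$ is canonical. In the electroweak vacuum

$$
\pi=\sqrt{\xi/2}\,(w_++w_+^*),\qquad \xi\simeq v^2/f^2,\qquad v=246\ {\rm GeV}.\tag{2}
$$

We define hypercharge as

$$
Y=T^{3R}-X/6+F .\tag{3}
$$

The NGBs have $F=0$, so their quantum numbers are those of Ref. [1].

The fermionic resonances form one Dirac multiplet $\psi$ with $F=1$, in the symmetric traceless representation ${\bf65}\sim{\bf54}\oplus{\bf10}\oplus{\bf1}$. Writing $a\circ b=(a\otimes b+b\otimes a)/\sqrt2$, the elementary fields are embedded as in table 1. Here $l^c=(\tau_L^c,-\nu_L^c)$ is the Right-handed conjugate of the $\tau$ doublet.

| field | direction | SO(10) | $T^{3R}$ | $X$ | $Y$ |
|---|---|---|---|---|---|
| $q_L$ | $\varepsilon_\alpha\circ w_\pm$ | **54** | $-1/2$ | 2 | $1/6$ |
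| $t_R$ | $\varepsilon_\alpha\circ n$ | **10** | 0 | 2 | $2/3$ |
| $l^c$ | $w_\pm\circ n$ | **10** | $-1/2$ | 0 | $1/2$ |

*Table 1: Embedding of the elementary fermions in the **65**.*

The mixings conserve $B=X/6$ and $L=X/2-F$, so di-quark couplings and the Weinberg operator are forbidden. The factor U(1)$_F$ takes the place of the lepton number symmetry that Ref. [1] also adds to the strong sector.

### 2.2 Theory of resonances

Let $\Sigma^\dagger(A_\mu+i\partial_\mu)\Sigma=e_\mu+d_\mu$, where $A_\mu$ contains the SM gauge fields inside SO(10). The terms $e_\mu$ and $d_\mu$ lie along the unbroken and broken generators. Besides the elementary kinetic terms, the Lagrangian is

$$
\begin{aligned}
{\cal L}={}&\bar\psi\gamma^\mu\left(i\partial_\mu+e_\mu+c\,d_\mu+g'B_\mu\right)\psi-\bar\psi{\cal M}\psi\\
&-f\left[\lambda_q\,\bar q_L\Sigma\psi_R+\bar\psi_L\Sigma^\dagger(\lambda_tt_R+\lambda_ll^c)+{\rm h.c.}\right].
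\end{aligned}\tag{4}
$$

The matrix ${\cal M}$ has real eigenvalues $M_{54}$, $M_{10}$ and $M_1$, of either sign.

The coefficient $c$ includes the spin-1 resonances $\rho_\mu$ of a 2-site model [16]. Their mass terms are proportional to $f_\Omega^2\,{\rm tr}(\rho-e-d)^2+f_*^2\,{\rm tr}\rho_\perp^2$, where $\rho_\perp$ is the broken part. Integrating them out gives $\rho=e+c\,d$, with

$$
c=\frac{f_\Omega^2}{f_\Omega^2+f_*^2}\in[0,1].
$$

It also gives four-fermion operators of order $1/f^2$, considered in sec. 3.2.3.

For $K=0$ the massless fermions have composite components $-s_i=-\sin\theta_i$, where

$$
\tan\theta_q=\frac{\lambda_qf}{M_{54}},\qquad \tan\theta_{t,l}=\frac{\lambda_{t,l}f}{M_{10}} .
$$

We insert these states in the second line of Eq. (4) and expand to first order in $K$. For $q_L$ and $l^c$, the two terms give $s_qs_lM_{54}\,\bar q_LKl^c$ and $-s_qs_lM_{10}\,\bar q_LKl^c$. The same holds for $t_R$. The matrix elements are

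$$
\langle\varepsilon_\alpha\circ w_k|K|w_m\circ n\rangle=\delta_{km}\frac{S_1^{*\alpha}}f,\qquad
\langle\varepsilon_\alpha\circ w_k|K|\varepsilon_\beta\circ n\rangle=\delta_{\alpha\beta}\frac{\tilde H^k}f .
$$

The term with $c$ preserves chirality and does not contribute. Up to phases we obtain the interaction $x\,S_1\bar q_L^ci\sigma_2l_L$ and the top Yukawa coupling, with

$$
x=s_qs_l\frac{M_{10}-M_{54}}f,\qquad y_t=s_qs_t\frac{M_{10}-M_{54}}f .\tag{5}
$$

### 2.3 Gauge couplings of the $\tau$ doublet

In this subsection we allow a more general theory, so as to include the model of Ref. [1]. The field $\psi$ may contain any set of SO(11) tensors, and ${\cal M}$ may be any invertible SO(10)-invariant matrix. The elementary doublet mixes with a vector $\chi_\pm$ that lies along $w_\pm$ in some **10**. We neglect the mixing of $\tau_R$. There are two possible identifications:

- **Case I:** $(w_+,w_-)$ corresponds to $(\nu_L,\tau_L)$, as in Ref. [1].
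- **Case II:** $(w_+,w_-)$ corresponds to $(\tau_L^c,-\nu_L^c)$, as in table 1.

A massless state with elementary component $\ell$ satisfies ${\cal M}\psi+\lambda_lf\,\Sigma^\dagger\chi\,\ell=0$. Once normalized, its composite part is $\psi_0+\psi_1+{\cal O}(K^2)$, with

$$
\psi_0=-N{\cal M}^{-1}\chi,\qquad \psi_1=N{\cal M}^{-1}K\chi,\qquad N=\lambda_lf\cos\theta_l .\tag{6}
$$

The $Z$ couples to $T^{3L}-Qs_W^2$. Since $Q$ commutes with $K$, only $T^{3L}$ is corrected. Let $T=T^{3L}-t$, where $t=\pm\frac12$ is the SM value. Then $T\psi_0=0$, and the elementary component does not contribute to the shift. For constant $K$, the combination $e+c\,d$ couples the composite part through

$$
T-c\,[K,T]+\tfrac12[K,[K,T]]+{\cal O}(K^3).
$$

The ${\cal O}(K^2)$ part of the state drops out of the expectation value because $T\psi_0=0$. Using $K^\dagger=-K$, the shift at order $\xi$ is

$$
\begin{aligned}
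\delta g&=\langle\psi_1|T|\psi_1\rangle+2c\,{\rm Re}\langle\psi_1|T|K\psi_0\rangle+\langle K\psi_0|T|K\psi_0\rangle\\
&=\langle\psi_1+cK\psi_0|T|\psi_1+cK\psi_0\rangle+(1-c^2)\langle K\psi_0|T|K\psi_0\rangle .
\end{aligned}\tag{7}
$$

Both vectors in the second line are SO(10)-covariant linear functions of $w_\pm\otimes\pi$. By Schur's lemma they are sums of copies of the projections of this tensor on

$$
{\bf10}\otimes{\bf10}={\bf1}\oplus{\bf45}\oplus{\bf54}.
$$

Appendix A evaluates $T$ on each projection.

For $w_-$ all three values vanish. This is the protection of Ref. [12]. For color singlets $P_{LR}$ is an element of SO(10): the exchange $w_+\leftrightarrow w_+^*$ combined with the reflection of one SO(6) axis.

For $w_+$ we call the shift $\Delta$ and find

$$
\Delta=\xi\left(\frac3{20}N_{54}-\frac18N_{45}-\frac1{40}N_1\right),\qquad N_{\bf r}\ge0 .\tag{8}
$$

The $N_{\bf r}$ are the sums of squares that follow from Eq. (7), and $N_{\bf r}=0$ if $\psi$ contains no ${\bf r}$. **A positive $\Delta$ therefore requires a 54.**

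At dimension six, gauge invariance fixes the relative shift of the $W\tau\nu$ coupling to be $\delta_W=\delta g_\nu-\delta g_\tau$. Charge conjugation reverses the sign of a $Z$ coupling, so

$$
(\delta g_\tau,\ \delta g_\nu,\ \delta_W)_{\rm tree}=
\begin{cases}(0,\ \Delta,\ \Delta)&\text{case I},\\[2pt](-\Delta,\ 0,\ \Delta)&\text{case II}.\end{cases}\tag{9}
$$

For the single **65**, Eq. (6) gives $\psi_0=-s_l\chi$ and $\psi_1=s_l\sum_{\bf r}(M_{10}/M_{\bf r})(K\chi)_{\bf r}$. Equations (7) and (A.3) then yield

$$
\Delta=\xi s_l^2\left[\frac3{10}P\!\left(\frac{M_{10}}{M_{54}}\right)-\frac{11}{20}P\!\left(\frac{M_{10}}{M_1}\right)\right],\qquad P(\mu)=\mu^2-2c\mu+1 .\tag{10}
$$

A quadratic form of this type is familiar from the couplings of a partially composite top [17].

Finally, $K(\varepsilon_\alpha\circ w_-)=0$ in the vacuum (2). The $Z$ couplings of the Left-handed down quarks are therefore unchanged at tree level.

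### 2.4 Flavor structure of the model

Only $q_L$, $t_R$ and $l_L$ have sizable linear mixings. The other Yukawa couplings come from heavier states or bilinear operators, as in Refs. [18]. We impose conservation of electron and muon number, so $S_1$ couples only to the $\tau$ doublet and charged lepton flavor is conserved.

The doublet in Eq. (4) is one combination $q_L=\sum_i\hat x_iq_i$ of the three generations. In the down-quark mass basis we write

$$
x_i=x\,\hat x_i,\qquad \hat x=(-\zeta V_{td},\,-\zeta V_{ts},\,V_{tb}),\tag{11}
$$

dropping relative corrections of order $|V_{cb}|^2$. This is the hierarchy expected from partial compositeness or from an approximate U(2) symmetry [19].

The remaining Yukawa operators must supply $y_t(1+\zeta^*)(V_{td}^*,V_{ts}^*,0)$ in the third column of the up-quark matrix, as well as the light masses. For $|\zeta|\le0.2$ all of these entries are at most 0.05.

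### 2.5 Potential

With one level of resonances the one-loop potential of Eq. (4) diverges at order $\lambda_i^2$. Its coefficients at that order are therefore parameters of the effective theory.

Let $a$ and $b$ be the squared lengths of the SO(4) and SO(6) parts of $\phi$. A symmetric tensor $\chi$ gives two invariants. Summed over the components of each elementary field, they are:

| field | $\sum\lvert\chi\phi\rvert^2$ | $\sum\lvert\phi^T\chi\phi\rvert^2$ |
|---|---|---|
| $q_L$ | $3a/4+b/2$ | $ab/2$ |
| $t_R$ | $3/2-3a/2-5b/4$ | $b(1-a-b)$ |
| $l^c$ | $1-3a/4-b$ | $a(1-a-b)$ |

The last two rows appear in a fixed combination, with weights $\lambda_t^2$ and $\lambda_l^2$. This leaves four coefficients.

The two invariants of the second column set the terms in $a^2$ and $ab$. The two of the first column set the terms in $a$ and $b$. They are independent, because the ratio of the $b$ and $a$ coefficients is $2/3$ for $q_L$ and at least $5/6$ for the other combination.

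We can thus choose a color-preserving local minimum with the measured $v$ and $m_h$ and with any $m_{S_1}^2>0$. We treat $m_{S_1}$ as an input, and estimate the tuning in sec. 4.

## 3 Low energy flavor observables

All the LQ effects are conveniently expressed through

$$
g_0=\frac{x^2v^2}{4m_{S_1}^2}.\tag{12}
$$

### 3.1 $R_{D^{(*)}}$

Tree-level exchange of $S_1$ gives [7]

$$
{\cal L}_{\rm eff}=\frac{x_i^*x_j}{4m_{S_1}^2}\left[(\bar q_i\gamma^\mu q_j)(\bar l\gamma_\mu l)-(\bar q_i\gamma^\mu\sigma^aq_j)(\bar l\gamma_\mu\sigma^al)\right].\tag{13}
$$

By CKM unitarity the coupling to charm is $x_c=\sum_iV_{ci}^*x_i=x(1+\zeta)V_{cb}^*V_{tb}$. The SM coefficient of the charged-current operator is $-2V_{cb}/v^2$, so

$$
\frac{R_{D^{(*)}}}{R_{D^{(*)}}^{\rm SM}}=|1+g_{V_L}|^2,\qquad g_{V_L}=g_0(1+\zeta^*).\tag{14}
$$

The data of sec. 1 give ratios $1.21\pm0.08$ and $1.106\pm0.048$. With an experimental correlation of about $-0.37$ [2], their weighted mean is $1.138\pm0.035$. This corresponds to

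$$
g_{V_L}^{\rm exp}=0.067\pm0.016 .\tag{15}
$$

### 3.2 Constraints

#### 3.2.1 $B\to K^{(*)}\nu\bar\nu$ and $K\to\pi\nu\bar\nu$

The SM coefficient of $(\bar s_L\gamma^\mu b_L)(\bar\nu_L\gamma_\mu\nu_L)$ is $\alpha V_{tb}V_{ts}^*C_L^{\rm SM}/(\pi v^2)$, with $C_L^{\rm SM}=-6.32$ [3]. For $\nu_\tau$, Eq. (13) adds $x_bx_s^*/(2m_{S_1}^2)$. The rate normalized to the SM is then

$$
R^\nu=\frac{2+|1+z|^2}3,\qquad z=\frac{\zeta^*g_0}\kappa,\qquad \kappa=\frac{\alpha|C_L^{\rm SM}|}{2\pi}=0.00786,\tag{16}
$$

for $\alpha=1/128$. The data are $R_K^\nu=2.93\pm0.90$ and $R_{K^*}^\nu<2.7$ at 90% CL [3, 20]. The upper limit requires $|1+z|<2.47$.

In $K\to\pi\nu\bar\nu$ the same calculation multiplies the top amplitude for $\nu_\tau$ by $1-|\zeta|^2g_0/\kappa$.

#### 3.2.2 $Z$ and $W$ interactions of the $\tau$

The one-loop corrections from $S_1$ are known [21], and we reproduce them in appendix B. We evaluate them at $m_{S_1}=1.5$ TeV and add case II of Eq. (9):

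$$
\delta g_\tau=0.0542\,g_0-\Delta,\qquad \delta_W=-0.0650\,g_0+\Delta,\qquad \delta g_\nu=0.0088\,g_0 .\tag{17}
$$

The measurements are:

- $\delta g_\tau=(-0.11\pm0.61)\times10^{-3}$, from LEP, as quoted in Ref. [7];
- $\delta_W=g_\tau/g_\mu-1=(1.6\pm1.4)\times10^{-3}$ [2];
- $N_\nu=3+4\,\delta g_\nu=2.9963\pm0.0074$ [22].

We treat the first two as independent and define

$$
\chi_\tau^2=\left(\frac{10^3\delta g_\tau+0.11}{0.61}\right)^2+\left(\frac{10^3\delta_W-1.6}{1.4}\right)^2 .\tag{18}
$$

The SM gives $\chi_\tau^2=1.34$. We call a point allowed if it exceeds this value by at most 4.

#### 3.2.3 Meson mixing

The $S_1$ box generates $(\bar q_{Li}\gamma^\mu q_{Lj})^2$ with coefficient [1]

$$
C^1_{ij}=\frac{x^4}{128\pi^2m_{S_1}^2}\,(\hat x_i^*\hat x_j)^2 .\tag{19}
$$

For up quarks one uses $\hat x_{u,c}=(1+\zeta)V^*_{ub,cb}$. Spin-1 exchange has the same flavor structure, with a prefactor of order $1/f^2$. Its contribution to $g_{V_L}$ is of order $\xi\simeq2\times10^{-3}$ for $f=5$ TeV, and we neglect it.

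### 3.3 Correlations

Equations (14) and (16) give $g_{V_L}=g_0+\kappa z$, which is the correlation of Ref. [1]. Writing $1+g_{V_L}=(1+g_0-\kappa)+\kappa(1+z)$, the triangle inequality gives

$$
|1+g_{V_L}|-1\le g_0+1.47\kappa=g_0+0.0116\tag{20}
$$

for any phase of $\zeta$. The second term is small because the sign that increases $R_{D^{(*)}}$ interferes constructively in $b\to s\nu\bar\nu$. An independent ${\cal O}(1)$ coefficient in $\hat x_d$ would change the bound by only about $0.05\,g_0$. What remains is to determine how large $g_0$ can be.

**Theories without a 54.** Equation (8) gives $\Delta\le0$. In both cases of Eq. (9), the resonances then move $\delta g_\tau$ and $\delta_W$ away from the data or leave them unchanged. The most favorable value is $\Delta=0$, for which

$$
\chi_\tau^2-1.34=1.005\times10^4g_0^2+138\,g_0\le4 .
$$

It follows that

$$
g_0\le0.0142,\qquad g_{V_L}\le0.026 .\tag{21}
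$$

The multiplets **11**, **55** and **165** of Ref. [1] contain no **54**. Equation (21) therefore applies to that model, with its resonances included, and improves on the bound 0.035. With the $\tau$-decay and $B$-decay inputs of Ref. [1] the result is 0.027. The dependence on $m_{S_1}$ is logarithmic, and the bound tightens at larger masses.

**Case I with a 54.** The resonances can now repair $\delta_W$, but they do not change $\delta g_\tau$. That coupling alone requires $g_0\le0.0205$ at $2\sigma$, so $g_{V_L}\le0.032$.

**Case II with a 54.** The loop in Eq. (17) points along $(\delta g_\tau,\delta g_\nu,\delta_W)\propto(1,\,0.16,\,-1.20)$. The resonances point along $(-1,0,1)$. The two directions are almost opposite because the top loop acts on $\tau$ and not on $\nu$, while $P_{LR}$ protects $\nu$ and not $\tau$.

Their sizes are also related. From Eqs. (5), (10) and (12),

$$
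\eta\equiv\frac\Delta{g_0}=\frac{4m_{S_1}^2}{s_q^2(M_{10}-M_{54})^2}\left[\frac3{10}P\!\left(\frac{M_{10}}{M_{54}}\right)-\frac{11}{20}P\!\left(\frac{M_{10}}{M_1}\right)\right].\tag{22}
$$

This ratio depends neither on $f$ nor on the compositeness of the $\tau$. The total corrections are

$$
\delta g_\tau=(0.0542-\eta)\,g_0,\qquad \delta_W=(\eta-0.0650)\,g_0 .\tag{23}
$$

For $\eta=0.06$ both are reduced by about a factor of ten, and $\chi_\tau^2\le2.2$ for every $g_0\le0.07$. The bound (21) is lifted. Within the theories of sec. 2.3, this requires both the **54** and the conjugate embedding.

The value of $\eta$ need not be precise. For $g_0=0.055$, which is enough to reach the central value (15), the allowed interval is

$$
0.043\le\eta\le0.081 .\tag{24}
$$

For $c=1$ and $M_1=M_{10}$, Eq. (22) becomes $\eta=6m_{S_1}^2/(5s_q^2M_{54}^2)$, and the interval reads

$$
3.8\lesssim\frac{s_q|M_{54}|}{m_{S_1}}\lesssim5.3 .\tag{25}
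$$

This is an ordinary separation between a pseudo-NGB and a resonance.

## 4 Numerical results

The numbers in this section follow by direct substitution in the formulas above. We choose

$$
\begin{gathered}
m_{S_1}=1.5\ {\rm TeV},\qquad f=5\ {\rm TeV},\qquad M_{10}-M_{54}=19\ {\rm TeV},\\
s_q=s_l=\sqrt3/2,\qquad \zeta=0.2 .
\end{gathered}\tag{26}
$$

A running top Yukawa coupling of 0.8 requires $s_t=0.24$. We obtain $x=2.85$, $g_0=0.0547$, $z=1.39$, and

$$
g_{V_L}=0.066,\qquad R_D=0.336,\qquad R_{D^*}=0.288,\qquad R^\nu=2.57 .\tag{27}
$$

The last value satisfies the $K^*$ limit and agrees with the $B^+\to K^+\nu\bar\nu$ average.

Table 2 gives solutions across the range of $c$. The middle point corresponds to a 2-site model with $f_\Omega=f_*$.

| $c$ | $M_{54}$ [TeV] | $M_{10}=M_1$ [TeV] | $\eta$ | $10^3\delta g_\tau$ | $10^3\delta_W$ | $\chi_\tau^2$ |
|---|---|---|---|---|---|---|
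| 1 | $-7.6$ | 11.4 | 0.062 | $-0.45$ | $-0.15$ | 1.9 |
| 1/2 | $-6.0$ | 13.0 | 0.060 | $-0.32$ | $-0.27$ | 1.9 |
| 0 | $-4.75$ | 14.25 | 0.063 | $-0.49$ | $-0.10$ | 1.9 |
| $S_1$ alone | – | – | 0 | $2.97$ | $-3.56$ | 39 |

*Table 2: Couplings of the $\tau$ for the parameters of Eq. (26).*

Lowering $s_l$ leaves $\eta$ fixed, so the same points accommodate any smaller excess. Setting $\zeta=0$ removes the new flavor violation from the down sector and gives $g_{V_L}=0.055$, still within $1\sigma$ of Eq. (15).

Table 3 shows the mixing coefficients, for $|V_{ts}|=0.041$, $|V_{td}|=0.0086$, $|V_{cb}|=0.042$ and $|V_{ub}|=0.0037$. All are more than ten times below the bounds. The prefactor in Eq. (19) is $0.023\ {\rm TeV}^{-2}$, while $1/f^2=0.04\ {\rm TeV}^{-2}$, so there is also room for spin-1 exchange.

| system | $\lvert C^1\rvert$ [TeV$^{-2}$] | 95% CL bound quoted in [7] |
|---|---|---|
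| $B_s$ | $1.6\times10^{-6}$ | $2.0\times10^{-5}$ |
| $B_d$ | $7\times10^{-8}$ | $9.1\times10^{-7}$ |
| $K$ | $5\times10^{-12}$ | $3.0\times10^{-9}$ (imaginary part) |
| $D$ | $1.2\times10^{-9}$ | $2.2\times10^{-8}$ (imaginary part) |

*Table 3: Meson mixing induced by $S_1$.*

We also find $N_\nu=3.002$, within $0.8\sigma$ of the measurement. The $\nu_\tau$ top amplitude in $K\to\pi\nu\bar\nu$ is multiplied by 0.72, which lowers the rates by at most 16%. For a SM branching ratio of $8\times10^{-11}$, the charged mode stays within about $1.5\sigma$ of the NA62 result $(9.6\pm1.9)\times10^{-11}$ [23].

**Accuracy.** As in Ref. [1], the couplings are matched at tree level in the theory of resonances. Running between $|M_{54}|$ and $m_{S_1}$ changes $\eta$ by a relative amount of order $(3x^2/16\pi^2)\log(|M_{54}|/m_{S_1})\simeq0.2$. Loops of the strong sector may be larger, given the size of the multiplet. The interval (24) tolerates $\pm30\%$, and a larger rescaling of $\eta$ would move the preferred mass by its square root.

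We have not computed the oblique parameters. Power counting gives $\hat T\sim(x/s_q)^4v^2/(64\pi^2M_{54}^2)\simeq3\times10^{-4}$ for the middle point, comparable to the present sensitivity.

**Tuning.** The natural size of the scalar mass terms is $\lambda_l^2(M_{10}^2-M_{54}^2)/(4\pi^2)\sim70\ {\rm TeV}^2$. The electroweak scale is thus tuned at the level of $10^{-4}$, and $m_{S_1}^2$ at a few percent. For comparison, Ref. [1] estimates a tuning of at least $10^{-2}$–$10^{-3}$ at the same $f$. In addition, $\zeta=0.2$ is a mild alignment with the down-quark basis.

## 5 Phenomenology of the new states

The LQ decays to $t\tau$ and $b\nu$ with nearly equal branching ratios. For this case the ATLAS combination of pair-production searches excludes masses below 1.36 TeV [24].

That limit assumes a narrow state, whereas here $\Gamma/m_{S_1}=x^2/(8\pi)\simeq0.3$. We have not recast it, nor the single-production and $\tau$ plus missing momentum searches such as Ref. [25]. These are the most direct tests of the model. Requiring $x\le\sqrt{4\pi}$ at $g_0=0.055$ gives $m_{S_1}\lesssim1.9$ TeV.

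There is no tree-level LQ contribution to $b\bar b\to\tau\tau$ or $b\to s\tau\tau$, and the charm coupling is only $|x_c|=0.14$. Di-tau tails do not constrain such couplings in the perturbative range [7]. Since only the SM operator is rescaled, the $\tau$ and $D^*$ polarizations keep their SM values, and all $b\to c\tau\bar\nu$ rates increase by the same 14%. These features distinguish the model from the solutions with a $c_R\tau_R$ coupling or with an $S_3$.

Two combinations of couplings are independent of $\Delta$:

$$
\delta g_\tau+\delta_W=-0.011\,g_0,\qquad N_\nu-3=0.035\,g_0 .\tag{28}
$$

At the order we work to, they equal $-6\times10^{-4}$ and $2\times10^{-3}$ at the benchmark. A future $Z$ factory could therefore test the model even if the cancellation is optimal.

The lightest fermionic resonances belong to the **54**, with masses of about 5–8 TeV in table 2. They include colorless weak triplets with $Y=0,1,2$, quark doublets, color sextets and a color octet.

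## 6 Conclusions

We have computed the tree-level correction of the resonances to the $\tau$ gauge couplings in SO(11)/SO(10) models. It is proportional to the $S_1$ loop, with a ratio set by the spectrum and the compositeness of $q_L$. Without a **54** of SO(10) the two effects add, and $g_{V_L}\le0.026$. This sharpens the bound of Ref. [1] for the model considered there.

The bound is not a property of the coset or of the Left-handed couplings. A single **65** containing $q_L$, $t_R$ and $l^c$ generates the top mass, the LQ coupling, and a correction that compensates the loop in both $Z\tau\tau$ and $W\tau\nu$. We obtain $g_{V_L}=0.066$, about twice the previous maximum and at the center of the measured range, with the $\tau$ couplings fitted almost as well as in the SM.

The price is a large coupling, $x\simeq2.9$, a mild flavor alignment, and a tuned potential in which $m_{S_1}$ is an input. A calculable potential, the one-loop oblique parameters and a collider analysis of the broad LQ remain to be done.

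## Appendix A: Representations of SO(11)

Under ${\rm SO}(6)\times{\rm SU}(2)_L\times{\rm SU}(2)_R$,

$$
{\bf54}\sim({\bf20'},{\bf1},{\bf1})\oplus({\bf6},{\bf2},{\bf2})\oplus({\bf1},{\bf3},{\bf3})\oplus({\bf1},{\bf1},{\bf1}).
$$

In the vacuum (2),

$$
w_\pm\otimes\pi=\sqrt{\xi/2}\,\left(w_\pm\otimes w_++w_\pm\otimes w_+^*\right).\tag{A.1}
$$

For either sign, the first term has $T=+\frac12$ and the second has $T=-\frac12$.

For $w_-$, each term is traceless and has half of its squared norm in the **45** and half in the **54**. The expectation value of $T$ therefore vanishes in every representation.

For $w_+$, the tensor $w_+\otimes w_+$ is symmetric and traceless, so it lies entirely in the **54**. The tensor $w_+\otimes w_+^*$ has unit trace. Its squared norm splits into $1/10$ in the singlet, $1/2$ in the **45** and $2/5$ in the **54**. The expectation values of $T$ on the unnormalized projections are

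$$
{\bf54}:\ \frac\xi4\left(1-\frac25\right)=\frac{3\xi}{20},\qquad {\bf45}:\ -\frac\xi8,\qquad {\bf1}:\ -\frac\xi{40}.\tag{A.2}
$$

This proves Eq. (8). The only positive term comes from $w_+\otimes w_+$, which in our model belongs to the weak triplet with $Y=0$.

In the **65**, with $\chi=w_+\circ n$,

$$
K\chi=w_+\circ\pi-\sqrt\xi\;n\otimes n .
$$

The first term is $\sqrt2$ times the symmetric part of Eq. (A.1). The second is an SO(10) singlet with $T=-\frac12$. Hence

$$
\langle K\chi|T|K\chi\rangle_{\bf54}=\frac{3\xi}{10},\qquad
\langle K\chi|T|K\chi\rangle_{\bf1}=-\frac\xi{20}-\frac\xi2=-\frac{11\xi}{20}.\tag{A.3}
$$

As a check, the sum is $-\xi/4$. This agrees with the expansion of $\langle\chi|\Sigma T^{3L}\Sigma^\dagger|\chi\rangle=\frac12\cos\sqrt\xi$. Also, Eq. (10) vanishes for $c=1$ and equal masses, when $\Sigma$ can be removed from Eq. (4) by a field redefinition.

## Appendix B: Loop functions

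We use Eqs. (23), (25) and (35) of Ref. [21]. Let $r_i=m_i^2/m_{S_1}^2$ and $g_f=T^{3L}_f-Q_fs_W^2$. The real parts of the $Z$ couplings at the pole, and the $W$ coupling at zero momentum, are

$$
\begin{aligned}
\delta g_\tau&=\frac{3x^2}{16\pi^2}\left[\frac{r_t(r_t-1-\log r_t)}{2(r_t-1)^2}+\frac{r_Z}{12}F(r_t)\right],\\
\delta g_\nu&=\frac{x^2r_Z}{16\pi^2}\left[g_{d_L}\left(\log r_Z-\frac16\right)+\frac{g_\nu}6\right],\\
\delta_W&=-\frac{3x^2}{64\pi^2}\,\frac{r_t\left[r_t-1+(r_t-2)\log r_t\right]}{(r_t-1)^2},
\end{aligned}
$$

where

$$
\begin{aligned}
(r-1)^4F(r)={}&-g_{u_L}\left[(r-1)(5r^2-7r+8)-2(r^3+2)\log r\right]\\
&-g_{u_R}\left[(r-1)(r^2-5r-2)+6r\log r\right]\\
&+\tfrac13g_{\tau_L}\left[(r-1)(-11r^2+7r-2)+6r^3\log r\right].
\end{aligned}
$$

For $m_t=160$ GeV, $m_{S_1}=1.5$ TeV and $s_W^2=0.231$, one has $r_t=0.01138$, $r_Z=0.00370$ and $F=-3.55$. Then

$$
(\delta g_\tau,\ \delta g_\nu,\ \delta_W)_{\rm loop}=(3.65,\ 0.59,\ -4.38)\times10^{-4}\,x^2 .
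$$

Dividing by $g_0=6.736\times10^{-3}x^2$ gives the coefficients of Eq. (17).
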